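# Binary Geometries with Crossing Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real moduli spaces of points on a line and of marked cubic surfaces are tiled by curvy polytopes, and every tile has its own system of $u$-equations. We prove that, up to products, no other binary geometry with symmetric exponents has this property. We also characterize these spaces among perfect binary geometries by one excluded face. For arbitrary exponents we classify the surfaces, and one further example appears.

## 1. Introduction

The moduli space $\mathcal M_{0,n}$ is cut out of a torus by $u$-equations, one for each diagonal of an $n$-gon [Bro]. Their positive solutions form a curvy associahedron. This is one of $(n-1)!/2$ real regions, and a monomial change of variables yields the same equations for any other region. This hidden symmetry allows string amplitudes to treat all orderings of the particles alike.

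Arkani-Hamed, He, Lam and Thomas [AHLT] found $u$-equations for all cluster algebras of finite type. They observed that the regions then have different shapes in general. Many more such *binary geometries* are now known [AFPST, BG, BTT, HLRZ]. Early, Geiger, Panizzut, Sturmfels and Yun [EGPSY] discovered one that does have the hidden symmetry. It is the moduli space $Y(3,6)$ of marked cubic surfaces, whose $432$ regions are *pezzotopes* permuted by $W(E_6)$. They conjectured that $Y(3,7)$ is the next example, and they asked for a general reason why such regions should be convex polytopes.

We show that the list ends with cubic surfaces. Call a binary geometry **standard** if it is a product of copies of $Y(3,6)$ and of spaces $\mathcal M_{0,n}$, with their usual $u$-equations.

**Theorem 9.2.** *For a binary geometry with symmetric exponents, the following are equivalent:*

1. *Its monomial automorphisms act transitively on its real regions.*
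2. *Every real region is positive in some chart with symmetric exponents.*
3. *It is standard.*

No Weyl group, rationality or smoothness is assumed. The moduli space of cubic surfaces emerges as the only exceptional solution. The proof uses only *crossing symmetry*, the ability to pass through any facet into a new binary geometry. Two further results explain the role of the exponents.

**Theorem 5.1.** *With arbitrary exponents, there are exactly three crossing symmetric surfaces: $\mathcal M_{0,4}\times\mathcal M_{0,4}$, $\mathcal M_{0,5}$, and the Pappus surface of Example 2.4.*

**Theorem 9.1.** *A crossing symmetric binary geometry is standard unless one of its charts has the Pappus surface as a face. A perfect binary geometry is standard unless it has the three-dimensional pellytope as a face.*

We now give the definitions. Let $V$ be a finite set. Let $(a_{ij})$ be a nonnegative integer matrix indexed by $V$, with $a_{ii}=0$, and with $a_{ij}=0$ if and only if $a_{ji}=0$. Distinct $i,j$ are *compatible* if $a_{ij}=0$. Let $d$ be the largest size of a pairwise compatible set, and let $X\subset\mathbb C^V$ be defined by
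$$u_i+\prod_{j\in V}u_j^{a_{ij}}=1\qquad(i\in V).\tag{1}$$
Following [Lam, Definition 2.1], $X$ is a *binary geometry* if, for every compatible set $S$ including $\emptyset$, the *face* $X_S=X\cap\{u_i=0:i\in S\}$ is irreducible of dimension $d-|S|$. The exponents are *symmetric* if $a_{ij}=a_{ji}$. This holds when $X$ is *perfect*, meaning that all $a_{ij}\le1$.

Put $X^\circ=X\cap(\mathbb C^*)^V$. A *region* is a connected component of $X^\circ(\mathbb R)$. A *monomial* is a function $\pm\prod u_i^{b_i}$ with $b_i\in\mathbb Z$. A *chart* is a binary geometry $X'$ whose open part is obtained from $X^\circ$ by an invertible monomial change of coordinates. It lies *across* $v\in V$ if its coordinates are positive on the orthant where $u_v<0$ and all other $u_i>0$. We call $X$ **crossing symmetric** if there is a chart across every $v$, the same holds for each of these charts, and so on. In Theorem 9.1 only the charts reached in this way matter.

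Section 2 introduces the four examples. Sections 3 and 4 develop the tools. Sections 5 and 6 treat dimensions two and three. Section 7 attaches a diagram to each vertex, in the spirit of Fomin and Zelevinsky's classification [FZ], although no cluster algebra is present. The pezzotope is identified in Section 8, and Section 9 completes the classification.

## 2. Four Examples

The elements of $V$ are called *facets*, and compatible facets are *neighbors*. The face $X_S$ is itself a binary geometry. Its matrix is the submatrix on the set $V_S$ of common neighbors of $S$ [BTT, Lemma 2.5]. We often name a binary geometry after its polytope.

**Example 2.1 (Associahedra).** Let $V$ be the diagonals of an $n$-gon, with $a_{ij}=1$ for crossing diagonals. Then $X^\circ=\mathcal M_{0,n}$. The group $S_n$ acts by monomial maps, transitively on the regions [Bro; AHL, §11; Lam, §1]. The chart across a diagonal reverses the order of the marked points on one side of it. For the pentagon $1-u_i=u_{i-2}u_{i+2}$, the chart across $0$ is
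$$(u_0',\dots,u_4')=\Bigl(-\frac{u_0}{u_2u_3},\ u_1u_2,\ \frac1{u_2},\ \frac1{u_3},\ u_3u_4\Bigr).\tag2$$
For the interval $u_0+u_1=1$ it is $(-u_0/u_1,\,1/u_1)$.

**Example 2.2 (The pezzotope).** Label fifteen facets by the elements $i$ and the pairs $ij$ in $\{1,\dots,5\}$. The equations of [EGPSY, Theorem 8.2] become
$$1-u_i=\prod_{j\ne i}u_ju_{ij},\qquad 1-u_{ij}=u_iu_j\prod_{kl\cap ij=\emptyset}u_{kl}.\tag3$$
By that theorem and [EGPSY, Proposition 9.1], they define a perfect binary geometry with $X^\circ=Y(3,6)$. The facet $i$ is a cube. The facet $ij$ is an associahedron whose squares are the three $k\notin ij$. Forty vertices lie on the cubes. The other five are $H_i=\{ij:j\ne i\}$.

The group $W(E_6)$ is transitive on the regions [SY], and it acts by monomial maps. To see this, note that $Y(3,6)$ is the complement of fifteen irreducible hypersurfaces in $\mathbb C^4$. Its units modulo constants thus have rank $15$. The orders of vanishing along the facets show that the $u$-variables form a basis. Finally, each variable is a ratio of products of roots [EGPSY, Proposition 9.1], so the constants that occur are $\pm1$.

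**Example 2.3 (The pellytope).** By [BTT, Theorem 1.1], the following equations define a perfect binary geometry of dimension three:
$$\begin{gathered}u_1+u_4u_5=u_3+u_6u_8=u_4+u_1u_7=u_6+u_2u_3=1,\\ u_2+u_5u_6u_7=u_5+u_1u_2u_8=u_7+u_2u_4u_8=u_8+u_3u_5u_7=1.\end{gathered}$$
It has four pentagons and four squares. Each square has exactly one square neighbor.

**Example 2.4 (The Pappus surface).** For $\{i,j,k\}=\{1,2,3\}$, consider the hexagon
$$1-x_i=x_jx_ky_i,\qquad 1-y_i=y_jy_kx_i^3.\tag4$$
Where $x_1x_2x_3\neq0$, the first three equations determine the $y_i$. Each of the other three then defines the irreducible surface
$$x_1x_2+x_1x_3+x_2x_3-x_1x_2x_3=1.\tag5$$
Setting any variable in (4) to zero gives a line. The line $x_1=0$ consists of limits of points of (5) that approach $(0,1,1)$ with $x_2=1-\lambda x_1$. Hence (4) is a binary geometry.

Its monomials are generated by the $x_i$ and $1-x_i$. The involutions
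$$x\mapsto\Bigl(\frac{x_1}{x_1-1},\frac1{x_2},\frac1{x_3}\Bigr),\qquad x\mapsto\Bigl(\frac1{x_1},1-x_3,1-x_2\Bigr)$$
preserve (5). They give the charts across $x_1$ and $y_1$, so the surface is crossing symmetric. The name refers to the nine curves $x_i\in\{0,1,\infty\}$, whose nine triple points form a Pappus configuration.

## 3. Flips

In this section $X$ is any binary geometry. A maximal compatible set $C$ is a *cluster*. Its face is a single point $p_C$, called a *vertex*, so $|C|=d$. The vertices are exactly the solutions of (1) with entries in $\{0,1\}$. We write $I(v)$ for the set of facets incompatible with $v$.

**Lemma 3.1.** *The variety $X$ is smooth at $p_C$, with local coordinates $u_i$ for $i\in C$.*

*Proof.* At $p_C$, the equations for $j\notin C$ have the identity as Jacobian matrix in the variables outside $C$. They define a $d$-dimensional manifold near $p_C$. It contains the $d$-dimensional germ of $X$, so the two agree. ∎

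Let $\rho_i$ be the order of vanishing along $X_i$. Then $\rho_i(u_j)=\delta_{ij}$. We call the $\rho_i$ the *rays* of $X$, and we view them as a basis of the lattice dual to the monomials. On the positive part $X_{>0}$ all coordinates lie in $(0,1)$. By Lemma 3.1, a monomial that is bounded on $X_{>0}$ has nonnegative exponents.

**Lemma 3.2.** *Suppose $W\subseteq V$ contains a cluster $C$, and the submatrix on $W$ defines a binary geometry. Then $W=V$.*

*Proof.* Expand all variables as power series in the coordinates at $p_C$. Write $\tilde u_k$ for the series of the smaller geometry. For $j\notin C$, the initial term of $1-u_j$ is the nonconstant monomial $m_j=\prod_{i\in C}u_i^{a_{ji}}$.

Suppose $W\neq V$, and let $r$ be the least degree of $m_j$ for $j\notin W$. For $k\in W\setminus C$, the difference $u_k-\tilde u_k$ is $m_k$ times the difference of two products of variables outside $C$. By induction on the degree, $u_k$ and $\tilde u_k$ agree in all degrees up to $r$. Comparing the two equations for $i\in C$ in degree $r$ now gives $\sum a_{ij}m_j=0$. The sum runs over all $j\notin W$ with $\deg m_j=r$. This is false when $i$ is incompatible with one such $j$. ∎

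Fix a facet $v$. For each $j$ with $a_{jv}=1$, define $Q_j=\prod_{l\in V_v}u_l^{a_{jl}}$ on $X_v$.

**Lemma 3.3.** *On $X_v$ we have*
$$\sum_{j\,:\,a_{jv}=1}a_{vj}\,Q_j=1.\tag6$$

*Proof.* Along $X_v$ we have $u_j=1-u_vQ_j+O(u_v^2)$ if $a_{jv}=1$, and $u_j=1+O(u_v^2)$ if $a_{jv}\ge2$. Substitute this into the equation for $v$. ∎

Evaluate (6) at a vertex $p_C$ with $v\in C$. We find a facet $k$ that is compatible with $C\setminus v$ and has $a_{kv}=a_{vk}=1$. By Lemma 3.2, $v$ and $k$ are the only facets of the edge $X_{C\setminus v}$, as in [Lam, Theorem 2.9]. We call $k$ the **flip** of $v$ at $C$.

**Corollary 3.4.** *Let $Z$ be standard or the pellytope, with $\dim Z=\dim X$. If the facets of $Z$ inject into those of $X$ so that neighbors go to neighbors, then $X=Z$.*

*Proof.* Any two incompatible facets of $Z$ are related by a flip. This is clear for associahedra, and it passes to products. In Examples 2.2 and 2.3, any two incompatible facets have a common neighbor, which is a product of associahedra.

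The injection sends clusters to clusters, and hence flips to flips. It therefore preserves all exponents, and Lemma 3.2 applies. ∎

If $d=2$, every facet has two neighbors, so the facets form cycles of length at least four. If one cycle has length four or five, then $X$ is the square or the pentagon by Corollary 3.4. This always happens when $X$ is perfect. Indeed, on a longer cycle (6) would read $x+y+n\,xy=1$, with $x+y=1$ and $n>0$.

## 4. Crossing a Facet

Two charts with the same positive orthant agree up to relabeling. Their coordinates are bounded on the common positive part, so both transition matrices are nonnegative, and they must be permutation matrices. Thus the chart across a facet is unique. We identify facets of different charts when they have the same ray.

**Lemma 4.1.** *Let $X'$ be the chart across $v$.*

*(a) Every cluster $C\ni v$ of $X$ is a cluster of $X'$, and the change of coordinates is an isomorphism near $p_C$. Moreover, $X$ is the chart of $X'$ across $v$.*

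*(b) If $v\in V_S$, then $X'_S$ is the chart of $X_S$ across $v$. The rays of $S$ and of its common neighbors span the same lattice in both charts.*

*Proof.* (a) Consider the points near $p_C$ at which only $u_v$ is negative. Each $u'_j$ lies in $(0,1)$ there. So $u'_j$ is regular at $p_C$, with value $0$ or $1$. These values form a vertex $p_{C'}$ of $X'$.

The $u'_j$ with $j\notin C'$ are monomials in the $u_j$ with $j\notin C$. Both sets have the same size and extend to bases, so they generate the same group. Hence $u_j^{\pm1}$ is regular at $p_{C'}$ for $j\notin C$. If $k$ is the flip of $i\in C$, then (1) expresses $u_i$ as $1-u_k$ times a monomial in these variables. The change of coordinates is thus regular in both directions. The exponent matrices relating the two systems of local coordinates are nonnegative and mutually inverse, so they are permutation matrices.

(b) Restrict the monomials with exponent zero on $S$ to the common germ of $X_S$ and $X'_S$. In either chart, the common neighbors of $S$ give a basis of the image, up to sign. The remaining facets outside $S$ give a basis of the kernel. Both claims follow. ∎

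In particular, faces of a crossing symmetric geometry are crossing symmetric. The next result describes the new rays on the far side of a facet.

**Proposition 4.2.** *Let $X'$ be the chart across $v$, and let $a_{jv}=1$. Then $X'$ has a ray*
$$\rho'_j=-\rho_j-a_{vj}\,\rho_v+\sum_{l\in V_v}M_l\,\rho_l,\qquad M_l\ge0.\tag7$$
*The weights $w(i)=\sum_{l\in V_v}a_{il}M_l$ have the following properties.*

*(a) For $l\in V_v$ we have $w(l)\ge a_{lj}$, with equality if $M_l>0$.*

*(b) We have $w(j)=a_{vj}-1$, and $w(i)>w(j)$ for all other $i\in I(v)$.*

*(c) Suppose $j$ is the flip of $v$ at $C$. Then $M_l=0$ for $l\notin C$. For $l\in C\setminus v$, we have $M_l=0$ if $X_{C\setminus\{v,l\}}$ is a square, and $M_l=1$ if it is a pentagon.*

*Proof.* In either chart, the variables incompatible with $v$ form a basis for the group $G$ of monomials equal to $1$ on $X_v$. Let $i\in I(v)$ and $\sigma=(-1)^{a_{iv}}$. On $X'_{>0}$ the function $u_i$ is positive and $1-u_i$ has sign $\sigma$. So $u_i^\sigma$ is bounded there, and
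$$u_i^\sigma=\prod_k(u'_k)^{n_{ik}}\quad\text{with }n_{ik}\ge0.$$
Take logarithms and approach the facet $v$. All $\log u'_k$ are negative, so nothing cancels, and $a_{iv}=\min\{a'_{kv}:n_{ik}>0\}$. The same holds with the charts exchanged.

It follows that the $u_i$ with $a_{iv}\ge2$ and the $u'_k$ with $a'_{kv}\ge2$ generate the same subgroup of $G$. The quotient has two bases: the $u_i^{-1}$ with $a_{iv}=1$, and the $u'_k$ with $a'_{kv}=1$. Each is nonnegative in terms of the other, so they coincide. Let $\rho'_j$ be the ray of the variable matched with $u_j^{-1}$. Then $\rho'_j(u_i)=-\delta_{ij}$ for $i\in I(v)$.

We now apply the valuation $\rho=\rho'_j$ to (1). Since $\rho(1-u_v)=-a_{vj}$ is negative, it equals $\rho(u_v)$. For $l\in V_v$, both $u_l$ and $1-u_l$ are bounded on $X'_{>0}$. Their orders $M_l$ and $w(l)-a_{lj}$ are therefore nonnegative, and they cannot both be positive. This proves (7) and (a).

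Next, $-1=\rho(1-u_j)=w(j)-a_{vj}$. For any other $i\in I(v)$ we have $0\le\rho(1-u_i)=w(i)-a_{ij}-a_{iv}a_{vj}$. This proves (b).

For (c), the flip of $v$ at $C$ in $X'$ has one of the rays (7). By Lemma 4.1(b), this ray lies in the span of the rays of $C\cup\{j\}$. So it is $\rho'_j$, and $M$ is supported on $C$. By the same lemma, $M_l$ can be computed in the surface $X_{C\setminus\{v,l\}}$. There it is read off from Example 2.1. ∎

## 5. Polygons

On an edge, (6) is a polynomial with nonnegative coefficients that equals $1$ on the line $x+y=1$. Such polynomials are familiar from proper maps between balls [DKR], including the family (10) below. Proposition 4.2 leaves very few of them.

**Theorem 5.1.** *The crossing symmetric binary geometries of dimension two are the square, the pentagon and the Pappus surface.*

*Proof.* All three are crossing symmetric. Conversely, consider a cycle of length at least six, with facets labeled cyclically by integers. Say that a facet $j$ is *remote* from $i$ if $a_{ji}=1$ and $j\ne i\pm2$. Here $j$ may lie on another cycle.

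Let $j$ be remote from $0$. It is incompatible with $1$ and $-1$. Proposition 4.2(a) gives $M_{-1}=a_{1,j}$ and $M_1=a_{-1,j}$, and then (b) gives
$$a_{0,j}=1+a_{j,-1}\,a_{1,j}+a_{j,1}\,a_{-1,j}.\tag8$$
Thus $a_{0,j}\ge3$ and $a_{0,j}>a_{\pm1,j}$. So $j$ cannot also be remote from $1$ or $-1$. Hence $a_{j,1}=1$ forces $j=3$, and $a_{j,-1}=1$ forces $j=-3$.

By (8), $a_{3,0}$ and $a_{0,3}$ are not both $1$. Relabel so that $k=a_{2,-1}\geq2$ is the largest of the exponents $a_{i,i\pm3}$, and put $k'=a_{-2,1}$. With $x=u_{-1}$ and $y=u_1$, identity (6) on $X_0$ reads
$$x^k+y^{k'}+\sum_{j\text{ remote}}a_{0,j}\,x^{a_{j,-1}}y^{a_{j,1}}=1\qquad\text{for }x+y=1.\tag9$$
The linear term at $x=0$ shows that $-3$ is remote and $k'=a_{0,-3}\ge3$. The linear term at $y=0$ then shows that $3$ is remote and $k=a_{0,3}$. Put $p=a_{3,-1}$ and $q=a_{-1,3}$. By (8), $k=1+p+q$.

The quadratic term at $y=0$ gives $2p\ge k-1$, with equality only if no term of (9) has $y$-exponent $2$. Since $a_{0,3}=k$, we may repeat the argument after the reflection $i\mapsto2-i$. This gives $a_{-1,2}=1$ and $2q\ge k-1$. Therefore $k=2p+1$, and no term has $y$-exponent $2$. So far we have not used the maximality of $k$. The reflection $i\mapsto-i$ thus gives $a_{1,-2}=1$ and $k'=2p'+1$, where $p'=a_{-3,1}\le p$.

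Suppose $p\ge2$. Expanding $\sinh k\theta$ in powers of $\sinh\theta$, with $x=e^{-2\theta}$, yields
$$1-x^k=\sum_{r=0}^{p}c_r\,x^{p-r}y^{2r+1},\qquad c_r>0,\quad c_0=k.\tag{10}$$
Compare (9) and (10) in orders $y^3$ and $y^4$. The terms of (9) with $y$-exponent $3$ have total coefficient $c_1$, and their weighted mean $x$-exponent is at least $p-1$. So some remote $j$ has $a_{j,1}=3$ and $a_{j,-1}\ge p-1$. It differs from $\pm3$, whose monomials are $x^py$ and $xy^{p'}$. The weights attached to $j$ satisfy
$$w(j)\ \ge\ \frac{p-2}{p-1}\,w(3)+\frac1{p-1}\,w(-3).$$
This contradicts Proposition 4.2(b).

Hence $p=1$ and $k=k'=3$. Now $a_{3,-1}=1$, so $3$ and $-3$ are the same facet. The cycle is a hexagon with the exponents in (4). By Lemma 3.2 there are no other facets. ∎

## 6. Threefolds

We treat the two hypotheses of Theorem 9.1 together. Call $X$ **admissible** if one of the following holds:

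- **(P)** $X$ is perfect, and no face is the pellytope.
- **(C)** $X$ is crossing symmetric, and no chart reached by crossings has a Pappus face.

Each condition passes to faces, and (C) passes to the charts. In both cases, all two-dimensional faces are squares or pentagons.

**Proposition 6.1.** *An admissible threefold is a cube, a pentagonal prism or an associahedron.*

*Proof.* We first derive two rules that hold in case (C). Put $f_l=0$ or $f_l=1$ according as the facet $l$ is a square or a pentagon.

*Rule 1. If a square $v$ has neighbors $1,2,3,4$ in cyclic order, then $f_2=f_4$.* Indeed, $3$ is the flip of $1$ at both $\{v,1,2\}$ and $\{v,1,4\}$. By Proposition 4.2(c), $f_2=M_v=f_4$.

*Rule 2. If a pentagon $v$ has neighbors $0,\dots,4$ in cyclic order and $f_2=f_3=1$, then $f_0=1$.* In the chart across $1$, the neighbors of $v$ are $0,1,2,3',4'$, with new rays
$$\rho'_3=-\rho_3-\rho_1+\rho_2+f_2\rho_v,\qquad\rho'_4=-\rho_4-\rho_1+\rho_0+f_0\rho_v.$$
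Now cross $0$, whose flip at $\{v,0,4'\}$ is $3'$. For some $f\in\{0,1\}$ we obtain the ray
$$\rho=-\rho'_3-\rho_0+\rho'_4+f\rho_v=\rho_3-\rho_2-\rho_4+(f+f_0-1)\rho_v.$$
Let $j$ be the flip of $v$ at $\{v,3,4\}$ in $X$. Since $3$ is a pentagon, $a_{j2}=1$. Since $\rho(u_j)=0$, we get $0\le\rho(1-u_j)=f+f_0-2$. This proves the rule.

**Some facet $v$ is a square.** Let $1,2,3,4$ be its neighbors and $k_{12},k_{23},k_{34},k_{41}$ its flips. If $l$ is a square, then $k_{l-1,l}=k_{l,l+1}$. If $l$ is a pentagon, these two flips are distinct neighbors, and they are incompatible with $l+1$ and $l-1$ respectively. We apply Corollary 3.4.

If two adjacent neighbors are squares, then one flip is compatible with all four, and $X$ is the cube. If just two opposite neighbors are squares, $X$ is the prism. If exactly one is a square, $X$ is the pellytope, which is excluded by (P) or by Rule 1. Otherwise the four flips are distinct. If two opposite flips are compatible, $X$ is the associahedron.

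In the remaining case, the neighbors $k_{41},1,2,k_{23}$ of $k_{12}$ do not close up. So $k_{12}$ is a pentagon with a new fifth neighbor, and likewise for the other flips. In case (C) this violates Rule 2 for the pentagon $1$. In case (P), the four flips already contribute $(u_1+u_3)(u_2+u_4)=1$ to (6), and the new facet would add a positive term.

**All facets are pentagons.** Let $v$ have neighbors $i\in\mathbb Z/5$, and let $k_i$ be its flip at $\{v,i-2,i+2\}$. The neighbors of $i$ are $v$, $i\pm1$ and $k_{i\pm2}$. The $k_i$ are distinct, consecutive ones are compatible, and
$$Q_{k_i}=u_{i-1}\,u_i^{p_i}\,u_{i+1},\qquad p_i=a_{k_i,i}\ge1.$$
We evaluate (6) at the point where all five $u_i$ equal $\varphi=(\sqrt5-1)/2$. In case (P), the left side is at least $5\varphi^3>1$.

Assume (C). Proposition 4.2(a), applied to the facet $i+2$ and its flip $i$, gives $p_i\le2$. Any further $j$ with $a_{jv}=1$ is incompatible with all five neighbors of $v$. Its weights would satisfy $w(j)\ge\sum_lM_l\ge\frac15\sum_iw(k_i)$, against Proposition 4.2(b). So $a_{jv}=1$ holds only for flips, and this is true for every facet $v$.

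Now $k_i$ is not a flip of $i$. Otherwise it would be compatible with both $k_{i\pm2}$ and would have six neighbors. Hence all $p_i=2$, and the left side of (6) is $5\varphi^4<1$. ∎

## 7. Diagrams

From now on $X$ is admissible. The **diagram** of a cluster $C$ is the graph on $C$ in which $i$ and $j$ are *joined* if $X_{C\setminus\{i,j\}}$ is a pentagon. A subset $T\subseteq C$ *spans* the face $X_{C\setminus T}$, whose diagram is the induced subgraph on $T$. After a flip, the new facet occupies the node of the old one.

A *claw* is the graph $K_{1,3}$. Adding one, two or three edges between its leaves gives a *paw*, a *diamond* or $K_4$.

**Lemma 7.1.** *Flipping a node $k$ changes the diagram as follows.*

*(M1) Only pairs of nodes that are both joined to $k$ can change.*

*(M2) If $i,j,k$ form a triangle, the edge $ij$ disappears.*

*(M3) Call an induced path $i-k-j$ closing if the edge $ij$ appears. Flipping $i$ or $j$ first switches whether the path is closing.*

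*Proof.* Edges at $k$ do not change, since the flip stays within the corresponding surfaces. The rest concerns the threefold spanned by $i,j,k$. Its diagram has no edge for the cube and one edge for the prism. For the associahedron it is a path at the twelve vertices on the squares, and the middle node is the square. It is a triangle at the other two vertices, which are not adjacent. On each square, exactly two opposite vertices are adjacent to these. This gives (M2) and (M3). If $k$ is not joined to $j$, the flip runs along a square and preserves the number of edges. This gives (M1). ∎

**Lemma 7.2.** *Suppose a diagram is a disjoint union of two graphs that span standard faces $Z_1$ and $Z_2$. Then $X=Z_1\times Z_2$.*

*Proof.* By (M1), the two parts remain unjoined after any flips. A flip in one part commutes with a flip in the other, because the two nodes span a square. So the union of any cluster of $Z_1$ and any cluster of $Z_2$ is a cluster of $X$. Apply Corollary 3.4. ∎

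**Lemma 7.3.** *Flipping the center of an induced paw gives a paw.*

*Proof.* We may assume $d=4$. Let $w$ be the center and $v$ the pendant node. By (M2), the triangle opens. We must show that exactly one of the two paths from $v$ through $w$ is closing. If not, then by (M3) we may assume that neither is.

Label the associahedron $X_v$ by the diagonals of a hexagon, so that our vertex is $\{13,15,35\}$ and $w=13$. The flip of $w$ is $25$. An edge of $X_v$ is given by two diagonals. Call it *active* if the node flipped along it is joined to $v$. By (M1), opposite edges of a square are both active or both inactive. A pentagon spans a prism or an associahedron together with $v$, so it has zero or three active edges.

By (M1), $v$ is joined only to $13$ throughout the pentagon $13$, and only to $25$ throughout the square $25$. Edges within these two faces are inactive, and edges leaving them are active. Thus $\{14,24\}$ is inactive, being opposite to $\{14,13\}$.

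The pentagon $24$ has the inactive edges $\{24,14\}$ and $\{24,25\}$, and the active edge $\{24,26\}$. So $\{24,46\}$ is active. By symmetry, $\{26,46\}$ is active. The edges $\{14,46\}$ and $\{36,46\}$ leave $13$, so they are active too. The pentagon $46$ now has four active edges, which is impossible. ∎

## 8. The Pezzotope

Suppose a diagram is a star with center $w$. Then $X_w$ is a cube, and by (M1) the diagram is the same at each vertex $p\in\{0,1\}^{d-1}$ of that cube. Let $k_p$ be the flip of $w$ at $p$. The pentagons along the edges at $p$ show that $Q_{k_p}$ is the product of the variables of the cube that are nonzero at $p$. So the $k_p$ are distinct, and adjacent vertices give compatible facets. These $Q_{k_p}$ sum to $1$. In case (P), identity (6) shows that they account for all of $I(w)$.

**Proposition 8.1.** *If $d=4$ and some diagram is a claw or $K_4$, then $X$ is the pezzotope.*

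*Proof.* By (M2), $K_4$ flips to a claw, so we may use the notation above. Each square of the cube $X_w$ spans an associahedron with $w$. Exactly one of its two diagonals $pq$ has $k_p$ and $k_q$ compatible. It is the diagonal at whose ends the path through $w$ is closing.

Let $r(p)$ be the number of these diagonals at $p$. Flipping $w$ at $p$ adds $r(p)$ edges to the claw. By Lemma 7.3, $r(p)\neq1$. We claim that also $r(p)\ne2$.

In case (C), crossing $w$ switches closing and non-closing paths. This can be checked in $\mathcal M_{0,6}$, with facets labeled by sets of colliding points. At the vertex $\{12,123,45\}$, the square $123$ flips to the square $126$ in the ordering $123456$. It flips to the pentagon $36$ in the ordering $321456$. So the chart across $w$ has $3-r(p)$ in place of $r(p)$, and the claim follows.

In case (P), we know all fifteen facets. If $r(p)=2$, then the facet $k_p$ is an associahedron. Its nine neighbors must then include the facet of the antipode of $p$. Suppose the diagonals at $000$ lead to $110$ and $101$. The third square at $000$ has the diagonal from $010$ to $001$. Since $r\neq1$, both of these vertices have $r=2$ and a diagonal to $111$. Then $000,010,001,110,111$ give five pairwise compatible facets. This contradicts $d=4$.

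So $r=3$ on four alternate vertices of the cube, and $r=0$ on the others. Label their flips by $i5$ and $i$ respectively, for $i\le4$. Label $w$ by $5$ and its neighbors by the pairs $ij$. We have found all sixty compatible pairs of (3), and Corollary 3.4 applies. ∎

The diagrams of the pezzotope are $K_4$ at the vertices $H_i$ and claws elsewhere.

**Corollary 8.2.** *No diagram contains an induced diamond or an induced cycle of length at least four.*

*Proof.* Flipping a node of degree three in a diamond gives a claw or a paw. The paw is excluded by Lemma 7.3. So the diamond spans a pezzotope, which has no such diagram.

For a cycle, (M3) shows that one or two flips create a chord that cuts off one node. This produces a diamond or a shorter induced cycle of length at least four. ∎

The next result shows that the pezzotope does not begin a series.

**Proposition 8.3.** *If $d=5$, no connected diagram contains an induced claw.*

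*Proof.* Let the claw have center $w$ and leaves $x,y,z$. By Corollary 8.2, the fifth node $t$ is joined to at most one leaf.

Suppose $t$ is joined to $x$. Walk around the pentagon spanned by $x$ and $t$, and record whether $y-w-z$ is closing. At three of the five steps the flipped node is joined to $w$. It then forms a claw with $w,y,z$, and the answer switches by the proof of Proposition 8.1. At the other two steps the answer is unchanged, by Lemma 7.2. Three switches around a closed walk are impossible.

So the diagram is the star $K_{1,4}$. By Proposition 8.1, all six paths are closing at eight alternate vertices $p$ of the cube $X_w$. Flipping $w$ there gives $K_5$, so the facet $k_p$ is a pezzotope.

In case (P), count the fifteen neighbors of $k_p$. They include four facets of the cube, and the ten $k_q$ at distance one or two from $p$. The $k_q$ at distance three are not neighbors, by (3). So the antipode supplies the last one. Our eight facets $k_p$ are then pairwise compatible, which contradicts $d=5$.

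In case (C), let $v=k_p$, and label the pezzotope $X_v$ as in (3). Say the diagram at $H_1\cup\{v\}$ is $K_5$. Then each $X_{1j}$ is a pezzotope. Its diagram at $H_j\cup\{v\}$ contains a triangle, so it is $K_4$. As there are no diamonds, the full diagram at $H_j\cup\{v\}$ is $K_5$. Hence every $X_{ij}$ is a pezzotope.

Let $u'_v$ be the variable of $v$ in the chart across $45$. By Lemma 4.1, its exponent at a facet $l\in V_v$ vanishes unless $l$ is one of $4,5,12,13,23$. These are flips of $45$. By (7), the exponent is $1$ if $v$ is joined to $45$ at that flip, and $0$ otherwise.

The flips $4$ and $5$ occur at $H_5$ and $H_4$, so they have exponent $1$. The flip $12$ occurs at $\{v,3,45,14,15\}$. There the diagram of the pezzotope $X_{14}$ contains the induced path $45-3-15$. It is thus a claw with center $3$, and the exponent is $0$. The same holds for $13$ and $23$. Along $X_v$ we conclude that
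$$u'_v=\pm u_v\,u_4u_5+O(u_v^2).$$

The monomial $1-u'_v$ equals $1$ on $X_v$, so it involves only the variables in $I(v)$. Expanding it as in Lemma 3.3 shows that $u_4u_5$ is a linear combination of the $Q_j$.

Restrict this relation to the associahedron $X_{\{v,12\}}$. The surviving $Q_j$ are those of the five flips of $v$ in the pezzotope $X_{12}$. They sum to $1$. By (3), they include $1-u_4$ and $1-u_5$. So their span contains
$$u_4u_5-1+(1-u_4)+(1-u_5)=(1-u_4)(1-u_5).$$
This function is nonzero, and it vanishes at all vertices because $4$ and $5$ are incompatible. But each of the five $Q_j$ equals $1$ at a vertex where the other four vanish. This is a contradiction. ∎

## 9. The Classification, and Beyond

**Theorem 9.1.** *Every admissible binary geometry is standard.*

*Proof.* We use induction on $d$. By Section 6 we may assume $d\geq4$. By Lemma 7.2 we may assume that all diagrams are connected, and we also assume that $X$ is not the pezzotope. By Section 8, no diagram then contains an induced claw, diamond, $K_4$, or cycle of length at least four. We shall show that $X^\circ=\mathcal M_{0,d+3}$.

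Choose a node $v$ whose removal leaves a diagram connected. By induction, $X_v$ is the associahedron of a $(d+2)$-gon. Its clusters are triangulations, and two diagonals are joined when they bound a common triangle.

The nodes joined to $v$ are pairwise joined. Otherwise a shortest path avoiding $v$ between two unjoined ones would give a diamond or a long induced cycle. So $v$ is joined to one diagonal, or to two sides of a triangle. By (M1), we can retriangulate the rest of the polygon without affecting this.

Suppose $v$ is joined to a single diagonal. As there is no claw, this diagonal cuts off a triangle. Since $d\ge4$, we can arrange that the triangle on its other side consists of three diagonals. These form a paw with $v$. After flipping the center, $v$ is joined to two diagonals by Lemma 7.3.

So we may assume that $v$ is joined to two sides $0c$ and $1c$ of a triangle. The third side $01$ is a side of the polygon, since there is no diamond. We claim that, in every triangulation, $v$ is joined exactly to the diagonals of the triangle on $01$.

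Let $c'$ be another apex, say between $1$ and $c$. Retriangulate to include the triangle $1c'c$, and flip $1c$ to $0c'$. Now $v$ is joined to $0c'$ and not to $0c$. By (M1), the only other candidates are $c'c$ and $1c'$. If $c'c$ were joined to $v$, then $v,0c,0c',c'c$ would form a diamond. If $1c'$ were a diagonal not joined to $v$, then $v,0c,1c'$ would be the leaves of a claw at $0c'$. This proves the claim.

Consequently, the flip of $v$ depends only on the apex $c$. Call it $k_c$. It is compatible with every diagonal that does not cross the triangle $01c$. Any two apexes are related by flipping a diagonal joined to $v$. The resulting pentagon shows that their facets $k_c$ are distinct and compatible.

Insert a new vertex $*$ between $0$ and $1$. Send the diagonal $01$ of this $(d+3)$-gon to $v$, and send $*c$ to $k_c$. Together with the old diagonals, this is an injection that preserves compatibility. Corollary 3.4 completes the proof. ∎

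**Theorem 9.2.** *For a binary geometry $X$ with symmetric exponents, the following are equivalent:*

1. *The monomial automorphisms of $X^\circ$ act transitively on its regions.*
2. *Every region is positive in some chart with symmetric exponents.*
3. *$X$ is standard.*

*Proof.* Condition 1 implies condition 2, by transporting the coordinates of $X$. Assume condition 2. In any chart, the orthant across a facet contains real points by Lemma 3.1. So $X$ is crossing symmetric. By uniqueness, all its charts have symmetric exponents, and none of them has the face (4). Theorem 9.1 gives condition 3. Examples 2.1 and 2.2 show that condition 3 implies condition 1. ∎

In particular, every geometry in Theorem 9.2 has the face lattice of a convex polytope, since this is known for associahedra and for the $E_6$ pezzotope [EGPSY, Theorem 8.1]. The next del Pezzo moduli space is not on the list.

**Corollary 9.3.** *The space $Y(3,7)$ is not the open part of any binary geometry with symmetric exponents on which $W(E_7)$ acts by monomial maps.*

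*Proof.* The action is transitive on the regions, and the Euler characteristic is $3600$ [EGPSY, Theorems 4.1 and 8.1]. We have $|\chi(\mathcal M_{0,n})|=(n-3)!$ and $\chi(Y(3,6))=32$. So a standard sixfold has $|\chi|\le720$. ∎

For the perfect equations proposed in [EGPSY, Theorem 9.4], the obstruction is already visible in dimension two. The common neighbors of the facets $1,4,10,20$ form the hexagon $9,13,11,25,27,26$.

For non-symmetric exponents, Theorems 5.1 and 9.1 leave one case open.

**Question 9.4.** Is every crossing symmetric threefold with a Pappus facet the product of that surface and an interval?
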